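\documentclass[12pt,a4paper]{article}
\usepackage[left=25mm,right=25mm,top=25mm,bottom=25mm]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\K}{\mathcal K}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=1pt}
\numberwithin{equation}{section}

\title{Counting Thin Edges in Braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{brace} is a bipartite matching covered graph whose tight cuts are all
trivial, and an edge $e$ of a brace $G$ is \emph{thin} if the retract of $G-e$
is again a brace. Carvalho, Lucchesi and Murty conjectured that the number of
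thin edges grows linearly with the order $n$. Zhang and Li recently confirmed
this, with the lower bounds $\frac{n+2}{6}$ for simple braces, $\frac n{13}$ for
braces with parallel edges and $\frac{n+1}{5}$ for cubic braces. We give a short
proof that every simple brace of order $n\ge6$ has at least
$\left\lceil\frac{n+4}{5}\right\rceil$ thin edges, and we deduce all three
bounds from it. The coefficient $\frac15$ cannot be increased.
\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are permitted unless the
graph is called simple. We write $d(v)$ for the degree of a vertex $v$, $N(X)$
for the set of neighbours of a vertex set $X$, and $E(X,Y)$ for the set of edges
between $X$ and $Y$. A subscript indicates the graph when necessary. A vertex
is \emph{cubic} if its degree is three. We abbreviate $X\cup\{x\}$ and
$X\setminus\{x\}$ to $X+x$ and $X-x$.

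A connected graph of order at least two is \emph{matching covered} if its
perfect matchings cover its edge set. For $\varnothing\ne X\subsetneq V(G)$, the
\emph{cut} $\partial(X)$ consists of the edges between its two \emph{shores}
$X$ and $V(G)\setminus X$. It is \emph{trivial} if some shore is a single vertex,
and \emph{tight} if each perfect matching uses exactly one of its edges. A
\emph{brace} is a bipartite matching covered graph all of whose tight cuts are
trivial. To \emph{bicontract} a vertex of degree two with distinct neighbours is
to contract both edges at it, keeping any parallel edges that arise. Doing this
for as long as possible in a matching covered graph produces its
\emph{retract}. An edge $e$ of a brace $G$ is \emph{thin} if $G-e$ is matching
covered and has a brace as its retract. Let $T(G)$ be the set of thin edges of
$G$.

Braces are the bipartite pieces in the tight cut decomposition of
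Lov\'asz~\cite{Lovasz}, and thin edges make it possible to study them by
induction. They underlie McCuaig's generation theorem~\cite{McCuaig} and its
version for minimal braces, due to Fabres, Kothari and Carvalho~\cite{FKC}.
Carvalho, Lucchesi and Murty found two thin edges in every brace on six or more
vertices, and expected many more.

\begin{conjecture}\label{conj}\cite{CLM}
For some constant $c>0$, all braces $G$ of order $n\ge6$ satisfy $|T(G)|\ge cn$.
\end{conjecture}

He and Lu settled the cubic case. They also showed that the nonthin edges
between noncubic vertices of a simple brace form a forest, which gives a linear
bound when cubic vertices are scarce; see~\cite{De,ZL} for accounts of their
work. Zhang and Li~\cite{ZL} then proved Conjecture~\ref{conj} in full. Their
main theorem is that $|T(G)|\ge\lceil\frac{n+2}{6}\rceil$ for simple braces. From
a refinement of it they obtained $\lceil\frac n{13}\rceil$ for all braces, and by
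a further argument $\lceil\frac{n+1}{5}\rceil$ for cubic braces, where they showed
the coefficient to be optimal. In this paper we give a simpler proof, which
yields a stronger statement.

\begin{theorem}\label{thm:main}
If $G$ is a simple brace of order $n\ge6$, then
\[
 |T(G)|\ge\left\lceil\frac{n+4}{5}\right\rceil .
\]
\end{theorem}

The bound for braces with parallel edges follows in a few lines.

\begin{theorem}\label{thm:general}
If $G$ is any brace of order $n\ge6$, and parallel edges are counted separately,
then
\[
 |T(G)|\ge\left\lceil\frac{2(n+4)}{25}\right\rceil
 \ge\left\lceil\frac n{13}\right\rceil .
\]
\end{theorem}

Cubic braces need no separate treatment. We include a verification of the
examples of Zhang and Li, which now show that Theorem~\ref{thm:main} is sharp up
to an additive constant.

\begin{theorem}\label{thm:cubic}
Cubic braces of order $n\ge6$ have at least $\lceil\frac{n+4}{5}\rceil$ thin
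edges, and the infimum of $|T(G)|/|V(G)|$ over these braces is $\frac15$.
\end{theorem}

The proof in~\cite{ZL} passes to a minimal brace, divides its cubic vertices
into three classes, and looks for thin edges inside a nested family of maximal
critical sets. We do not locate thin edges inside critical sets at all. Instead
we show that a simple brace has at most about $n$ nonthin edges, plus one for
each pair of \emph{twins}, that is, cubic vertices with two common neighbours.
Each pair of twins lies on a $4$-cycle, and a local discharging argument bounds
the number of pairs in terms of thin edges and degrees. As the brace has at
least $\frac{3n}{2}$ edges, the theorem follows.

We take from~\cite{ZL} the description of nonthin edges by critical sets and the
basic properties of these sets (Lemmas~\ref{lem:critical},
\ref{lem:same-head} and~\ref{lem:nonthin}), all of which are proved again here.
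The use of $\sum_v(d(v)-3)$ to pay for certain configurations, and the
configuration in Case~2 of Theorem~\ref{thm:twins}, have counterparts there as
well. Bounding the number of indispensable edges by uncrossing is a classical
method, found for example in Mader~\cite{Mader} and in Cheriyan and
Thurimella~\cite{CT}. For an analogous count of removable edges in cyclically
$4$-edge-connected cubic graphs, see Andersen, Fleischner and
Jackson~\cite{AFJ}. The new ingredients are Theorems~\ref{thm:arcs}
and~\ref{thm:twins}.

Section~\ref{sec:prelim} contains the standard facts that we use. Nonthin edges
are counted in Section~\ref{sec:nonthin} and twins in Section~\ref{sec:twins}.
The two counts are combined in Section~\ref{sec:proofs} to prove
Theorems~\ref{thm:main} and~\ref{thm:general}, and Section~\ref{sec:cubic}
deals with Theorem~\ref{thm:cubic}.

\section{Preliminaries}\label{sec:prelim}

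We quote only the following two results. Both are also stated
in~\cite[Section~1]{FKC}.

\begin{proposition}\label{prop:tight}\cite{Lovasz}
Let $H$ be a bipartite matching covered graph with parts $A,B$ of size $q$. A
cut of $H$ is tight if and only if its shores are $S\cup(B\setminus R)$ and
$R\cup(A\setminus S)$ for some $S\subseteq A$ and $R\subseteq B$ with
$|S|+|R|=q-1$ and $E(S,R)=\varnothing$.
\end{proposition}

These shores have $2|S|+1$ and $2|R|+1$ vertices.

\begin{theorem}\label{thm:hall}\cite{LP,CLM}
A connected bipartite graph $G$ with parts $A,B$ of size $q\ge3$ is a brace if
and only if
\begin{equation}\label{eq:hall}
 |N(X)|\ge|X|+2\qquad\text{whenever }X\subseteq A\text{ and }1\le|X|\le q-2.
\end{equation}
In that case $G-e$ is matching covered for every edge $e$.
\end{theorem}

From now on $G$ is a brace of order $n=2q\ge6$ with parts $A$ and $B$. By
symmetry, \eqref{eq:hall} holds for subsets of $B$ too. In particular, each
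vertex has at least three neighbours. A nonempty subset $X$ of one part is
\emph{critical} if $|N(X)|=|X|+2$.

\begin{lemma}\label{lem:critical}
Let $X$ and $Y$ be critical subsets of the same part.
\begin{enumerate}
\item If $|X|\le q-3$, then no vertex $x\notin X$ has $N(x)\subseteq N(X)$.
\item If $X\cap Y\ne\varnothing$ and $|X\cup Y|\le q-2$, then $X\cap Y$ and
$X\cup Y$ are critical, and $N(X\cap Y)=N(X)\cap N(Y)$.
\item If $|X|\ge2$ and $N(y)\cap X=\{x\}$, then $X-x$ is critical and
$N(X-x)=N(X)-y$. Thus every neighbour of $x$ other than $y$ has a neighbour in
$X-x$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply \eqref{eq:hall} to $X+x$. For (iii), apply it to $X-x$, noting
that $N(X-x)\subseteq N(X)-y$. For (ii), \eqref{eq:hall} gives
\[
 |X|+|Y|+4\le|N(X\cup Y)|+|N(X\cap Y)|
 \le|N(X)\cup N(Y)|+|N(X)\cap N(Y)|=|X|+|Y|+4,
\]
so both inequalities are equalities.
\end{proof}

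An \emph{arc} is an ordered pair $(x,y)$ of adjacent vertices, and $x$ is its
\emph{tail}. A \emph{witness} for $(x,y)$ is a critical set $S$ such that
\[
 2\le|S|\le q-3\qquad\text{and}\qquad N(y)\cap S=\{x\}.
\]
(This is a nontrivial critical set with root $x$ and designated neighbour $y$
in the language of~\cite{ZL}.) If $S\subseteq A$ is a witness for $(x,y)$, put
$R=(B\setminus N(S))+y$. Then
\begin{equation}\label{eq:dual}
 |S|+|R|=q-1,\qquad\text{and $x,y$ are the only adjacent vertices in $S\cup R$.}
\end{equation}
So $N(R)\subseteq(A\setminus S)+x$, and $R$ is a witness for $(y,x)$ by
\eqref{eq:hall}. We call $R$ the \emph{dual} of $S$. Hence either both arcs of an
edge have witnesses or neither has one. In the latter case the edge is
\emph{free}.

\begin{lemma}\label{lem:same-head}
Let $S$ and $S'$ be witnesses for $(x,a)$ and $(z,a)$, where $x\ne z$. If
$S\cap S'\ne\varnothing$, then $a$ has exactly three neighbours and
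$|S|+|S'|\ge q$.
\end{lemma}
\begin{proof}
The vertex $a$ lies in $N(S)\cap N(S')$ but not in $N(S\cap S')$, so
$|S\cup S'|\ge q-1$ by Lemma~\ref{lem:critical}(ii). Both assertions follow, as
$S\cup S'$ contains only two neighbours of $a$.
\end{proof}

\section{Nonthin Edges and Critical Sets}\label{sec:nonthin}

In this section we relate thin edges to free edges, and then count arcs that
have witnesses.

\subsection{Witnesses for Nonthin Edges}

\begin{lemma}\label{lem:nonthin}
Let $e$ be an edge of $G$.
\begin{enumerate}
\item If $e$ is nonthin, then no edge is parallel to $e$. Moreover, either $e$
is not free, or some end of $e$ has exactly three neighbours and is incident
with two parallel edges.
\item If $G$ is simple, then $e$ is thin if and only if it is free.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e=uv$ with $u\in A$, let $H=G-e$, and let $H'$ be the retract of $H$. A
bicontraction turns the perfect matchings of a graph, by restriction, into
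precisely the perfect matchings of the new graph. So $H'$ is bipartite and
matching covered, and a cut of $H'$ is tight if and only if the corresponding
cut of $H$ is tight.

(i) Here $H'$ has a nontrivial tight cut. Describe the corresponding cut of $H$
by sets $S,R$ as in Proposition~\ref{prop:tight}. Both sets are nonempty, so
\eqref{eq:hall} forces an edge of $G$ between them. Thus $E_G(S,R)=\{e\}$, and no
edge is parallel to $e$. If $|S|,|R|\ge2$, then $S$ is a witness for $(u,v)$,
because $N_G(S)\subseteq(B\setminus R)+v$. Otherwise, say $S=\{u\}$. Then $u$ has
two neighbours in $H$ and three in $G$. The shore containing $u$ has three
vertices in $H$ and at least three in $H'$, so none of its vertices was
contracted. Hence $d_H(u)=d_{H'}(u)\ne2$, and $u$ is incident with two parallel
edges.

(ii) Free edges are thin by (i). Conversely, let $S$ be a witness for $(u,v)$
with dual $R$. By Proposition~\ref{prop:tight}, $S$ and $R$ define a tight cut of
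$H$ with at least five vertices in each shore. One shore contains $N_H(u)+u$ and
the other contains $N_H(v)+v$. Only $u$ and $v$ can have degree two in $H$.
Bicontracting either of them creates a vertex of degree at least four and
changes no other degree. So $H'$ arises by at most one bicontraction within each
shore, and it has a nontrivial tight cut.
\end{proof}

\subsection{The Number of Low Arcs}\label{sec:low}

Here and in Section~\ref{sec:twins}, $G$ is simple and $q\ge5$. Two cubic
vertices $x,z$ are \emph{twins} if they have two common neighbours $a,b$, and
$\{a,b\}$ is then their \emph{base}. By \eqref{eq:hall}, the \emph{third
neighbours} of $x$ and $z$ are distinct. Consequently
\begin{equation}\label{eq:twin}
 \text{$\{x,z\}$ is a witness for the arc from $x$ to its third neighbour.}
\end{equation}

Fix proper subsets $A_0\subset A$ and $B_0\subset B$, each with at least two
vertices. A vertex set is \emph{low} if it is disjoint from $A_0\cup B_0$, and an
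arc is \emph{low} if it has a low witness. The purpose of this definition is
that Lemma~\ref{lem:critical}(ii) applies to any two intersecting low critical
sets. For each set that is the base of some low pair of twins, choose one such
pair, and let $\K$ be the family of chosen pairs.

\begin{theorem}\label{thm:arcs}
There are at most $n-|A_0|-|B_0|-2+|\K|$ low arcs.
\end{theorem}
\begin{proof}
For each pair in $\K$, name one of its vertices the \emph{leader} of its base,
and discard the arc from the leader to its third neighbour. By symmetry, it is
enough to show that at most $|A\setminus A_0|-1$ of the remaining low arcs have
their tail in $A$. For each such arc $\alpha=(x,y)$, choose a low witness
$S_\alpha$ of minimum size. If $x$ belongs to a low pair of twins with base
$N(x)-y$, let $S_\alpha$ consist of $x$ and the leader of that base.

\medskip\noindent
\emph{Claim. If $\alpha\ne\beta$ and $|S_\beta|\le|S_\alpha|$, then no subset of
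$S_\beta$ is a witness for $\alpha$.}

\smallskip
Suppose otherwise, and let $\alpha=(x,y)$ and $\beta=(x',y')$. By the minimality
of $S_\alpha$, the set $S_\beta$ itself is a smallest low witness for $\alpha$.
Lemma~\ref{lem:critical}(iii) shows that $x\ne x'$, and that $S_\beta-x'$ would
be a smaller witness for $\alpha$ if $|S_\beta|\ge3$. So $S_\beta=\{x,x'\}$. This
set has four neighbours, and $y\notin N(x')$ and $y'\notin N(x)$. Hence $x,x'$
are twins with base $N(x)-y=N(x')-y'$. By the choice of $S_\beta$, the leader of
this base is $x$. But then $\alpha$ was discarded. This proves the claim.

\medskip
Start with the empty hypergraph on $A\setminus A_0$, and insert the sets
$S_\alpha$ as hyperedges in order of nondecreasing size. It suffices to show that
each insertion lowers the number of components.

Let $\alpha=(x,y)$, and let $W\supseteq S_\alpha$ be a maximal low critical set
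with $N(y)\cap W=\{x\}$. Suppose that an earlier hyperedge $S_\beta$ meets $W-x$.
We apply Lemma~\ref{lem:critical}(ii) to $W$ and $S_\beta$. If $x\in S_\beta$,
then $W\cap S_\beta$ is a witness for $\alpha$, against the claim. So
$x\notin S_\beta$, and therefore $y\notin N(W\cap S_\beta)=N(W)\cap N(S_\beta)$.
It follows that $y\notin N(S_\beta)$. As $W\cup S_\beta$ is low and critical, the
maximality of $W$ gives $S_\beta\subseteq W-x$. Thus, just before $S_\alpha$ is
inserted, $W-x$ is a union of components. Since $S_\alpha$ meets $W-x$ and
contains $x$, it joins two components.
\end{proof}

\section{Free Edges and Twins}\label{sec:twins}

In this section we bound the term $|\K|$ in Theorem~\ref{thm:arcs}.

\subsection{Witnesses at Twins}

An edge \emph{belongs to} a pair of twins if it is one of the four edges between
the pair and its base.

\begin{lemma}\label{lem:twins}
Let $x,z$ be twins with base $\{a,b\}$, and let $r$ be the third neighbour of
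$z$.
\begin{enumerate}
\item Every witness for $(x,a)$ or $(x,b)$ is disjoint from $N(r)$.
\item If $S$ and $S'$ are witnesses for $(x,a)$ and $(x,b)$, then
$S\cap S'=\{x\}$ and $|S|+|S'|\le q-2$.
\item Suppose that $a$ is cubic and that $S$ and $S'$ are witnesses for $(x,b)$
and $(z,b)$. Then $b$ is cubic and $|S|+|S'|\ge q$. In particular,
$|S|,|S'|\ge3$.
\item If no free edge belongs to $\{x,z\}$, then neither $a$ nor $b$ is cubic.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Such a witness $S$ does not contain $z$, and $a,b\in N(S)$. So $r\notin N(S)$
by Lemma~\ref{lem:critical}(i).

(ii) By (i), $|S\cup S'|\le q-3$, so $S\cap S'$ is critical. The only neighbour
of $a$ or $b$ in $S\cap S'$ is $x$. Hence $S\cap S'=\{x\}$ by
Lemma~\ref{lem:critical}(iii).

(iii) By Lemma~\ref{lem:critical}(iii), each of $S-x$ and $S'-z$ contains a
neighbour of $a$. Neither set contains $x$ or $z$, so both contain the remaining
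neighbour of $a$. Now apply Lemma~\ref{lem:same-head}, and recall that
$|S|,|S'|\le q-3$.

(iv) Take witnesses for the four arcs from $\{x,z\}$ to $\{a,b\}$. By (ii), their
sizes sum to at most $2q-4$. If one of $a,b$ were cubic, then by (iii) both would
be, and the sizes would sum to at least $2q$.
\end{proof}

For a vertex $a$, let $\K_a$ consist of the pairs $K\in\K$ that have $a$ in their
base and satisfy one of the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No free edge belongs to $K$.
\item The vertex $a$ is not cubic, and some edge $xa$ is the only free edge of
$K$ and also the only free edge of a second pair in $\K$.
\end{enumerate}
In (b), both pairs contain $x$ and both lie in $\K_a$.

\begin{lemma}\label{lem:degree}
Every vertex $a$ satisfies $|\K_a|\le d(a)-3$.
\end{lemma}
\begin{proof}
We may assume that $\K_a\ne\varnothing$. Then $a$ is not cubic, by (b) or
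Lemma~\ref{lem:twins}(iv). Let $\Gamma$ be the graph with vertex set $N(a)$ and
edge set $\K_a$. Distinct pairs in $\K$ have distinct bases, so $\Gamma$ has
maximum degree at most two. The vertex set $X$ of a cycle in $\Gamma$ would be
low and have $|N(X)|\le|X|+1$, contrary to \eqref{eq:hall}. So the components of
$\Gamma$ are paths, and we have to show that there are at least three of them.

Let $x_0\cdots x_j$ be a component with $j\ge1$, and let $X$ be its vertex set.
Write $N(x_i)=\{a,b_i,b_{i+1}\}$, so that $\{x_{i-1},x_i\}$ has base $\{a,b_i\}$.
The vertex $x$ in (b) has degree two in $\Gamma$. Hence none of
$x_0b_1,x_jb_j,x_0a,x_ja$ is free. Choose maximal witnesses
\[
 L+x_0,\qquad L'+x_j,\qquad W+x_0,\qquad W'+x_j
\]
for $(x_0,b_1)$, $(x_j,b_j)$, $(x_0,a)$, $(x_j,a)$ respectively, where
$x_0\notin L\cup W$ and $x_j\notin L'\cup W'$. By
Lemma~\ref{lem:critical}(iii), the sets $L,L',W,W'$ are critical, and
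\begin{equation}\label{eq:nbrs}
 a,b_0\in N(L),\qquad a,b_{j+1}\in N(L'),\qquad b_0,b_1\in N(W).
\end{equation}
The sets $W,W'$ avoid $N(a)$, and they are disjoint by
Lemma~\ref{lem:same-head}. By Lemma~\ref{lem:twins}(ii),
$L\cap W=L'\cap W'=\varnothing$.

We first show that no edge of $\Gamma$ leaves $L$. Put $S=L+x_0$. By
Lemma~\ref{lem:twins}(i), $S$ and $W$ both avoid $N(b_2)$, so $|S|\le q-4$.
Suppose that $\{s,s'\}\in\K_a$ with $s\in L$ and $s'\notin L$. As $x_1\notin L$,
we have $s'\ne x_0$, and so $s'\notin S$. The base of $\{s,s'\}$ lies in
$N(L)=N(S)-b_1$, while the third neighbour of $s'$ lies outside $N(S)$ by
Lemma~\ref{lem:critical}(i). Thus $S+s'$ is a larger witness for $(x_0,b_1)$, a
contradiction. So $L\cap N(a)$ is a nonempty union of components of $\Gamma$, and
it avoids $X$ because $x_0\notin L$. The same holds for $L'$. It remains to prove
that $L\cap L'=\varnothing$.

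The set $L'\cup W$ avoids $x_0$, $x_j$ and $W'$, so it has at most $q-3$
vertices. By \eqref{eq:nbrs}, its neighbourhood contains $N(x_0)$. Hence it is
not critical, by Lemma~\ref{lem:critical}(i), and $L'\cap W=\varnothing$ by
Lemma~\ref{lem:critical}(ii). Symmetrically, $L\cap W'=\varnothing$. Therefore
$Y=L\cup L'\cup X$ avoids $W\cup W'$, and $|Y|\le q-2$. If $L$ met $L'$, then
$L\cup L'$ would be critical. By \eqref{eq:nbrs}, adding the $j+1$ vertices of
$X$ to it brings no new neighbours other than $b_1,\ldots,b_j$. This would give
$|N(Y)|\le|Y|+1$, contrary to \eqref{eq:hall}.
\end{proof}

\subsection{The Number of Twins}

Suppose now that $A_0\cup B_0$ is the vertex set of a $4$-cycle $C$. If a witness
and its dual both meet $V(C)$, then their edge lies on $C$, by \eqref{eq:dual}.
Therefore
\begin{equation}\label{eq:root}
 \text{every edge outside $C$ that is not free has a low arc.}
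\end{equation}
Call an edge \emph{double} if both its arcs are low. Let $f$ be the number of
free edges, let $h$ be the number of double edges, and put
$\sigma=\sum_{v\in V(G)}(d(v)-3)$.

\begin{theorem}\label{thm:twins}
We have $2|\K|\le3f+2h+\sigma$.
\end{theorem}
\begin{proof}
Give three units of charge to each free edge, one unit to each arc of a double
edge, and $d(v)-3$ units to each vertex $v$. Every pair $K\in\K$ collects at
least two units, as follows.
\begin{itemize}[leftmargin=*,itemsep=1pt]
\item If two or more free edges belong to $K$, it takes one unit from each.
\item If no free edge belongs to $K$, it takes one unit from each vertex of its
base.
\item Suppose that exactly one free edge $xa$ belongs to $K$, where $x\in K$. If
$K\in\K_a$, it takes one unit from $xa$ and one from $a$. Otherwise it takes two
units from $xa$.
\end{itemize}
By Lemma~\ref{lem:degree}, every vertex can pay. Let $e=xa$ be a free edge. Since
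bases are distinct, $e$ belongs to at most two pairs of $\K$ containing $x$ and
to at most two containing $a$. We show that either $e$ pays at most three units,
or it pays four and can borrow one.

\medskip\noindent
\emph{Case 1. An end of $e$, say $a$, is not cubic.}
Then $e$ belongs to at most two pairs. If it is the only free edge of two pairs,
both lie in $\K_a$. So $e$ pays at most three units.

\medskip\noindent
\emph{Case 2. Both ends of $e$ are cubic, and $e$ is the only free edge of some
$K\in\K$.}
Say $K=\{x,z\}$, with base $\{a,b\}$. By Lemma~\ref{lem:twins}(iii), $b$ is
cubic, so $K'=\{a,b\}$ is a pair of twins with base $K$. The same lemma, applied
to $K$ and to $K'$, shows that all witnesses for $(x,b)$, $(z,b)$, $(a,z)$ and
$(b,z)$ have at least three vertices. By \eqref{eq:twin}, $x$ has no twin with
base $N(x)-b$, and $a$ has none with base $N(a)-z$. So $e$ belongs to no pair of
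$\K$ other than $K$ and $K'$. It pays two units if $K'\notin\K$, and four if
$K'\in\K$.

Assume that $K'\in\K$. By \eqref{eq:root} and the symmetry between $K$ and $K'$,
we may suppose that $(z,b)$ has a low witness $S$. Let $N(a)=\{x,z,w\}$. By
Lemma~\ref{lem:critical}(iii), $S-z$ is critical and contains a neighbour of $a$.
Since $x\notin S$ and $|S|\ge3$, the set $S-z$ is a low witness for $(w,a)$. Also,
$K'$ is a low witness for $(a,w)$. So $aw$ is double, and $e$ borrows the unit of
the arc $(a,w)$.

\medskip\noindent
\emph{Case 3. Both ends of $e$ are cubic, and Case 2 does not apply.}
Now $e$ pays one unit to each pair to which it belongs, so we may assume that
there are four such pairs. We can then write $N(x)=\{a,b,p\}$ and
$N(a)=\{x,z,w\}$ in such a way that the pairs are $\{x,z\}$ and $\{a,b\}$, each
the base of the other, and $\{x,w\}$ and $\{a,p\}$, each the base of the other.
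By \eqref{eq:twin}, the four arcs $(x,b)$, $(x,p)$, $(a,z)$ and $(a,w)$ are low.
As $\{x,z\}$ has a second free edge, that edge is $e'=zb$.

If $e'$ belongs to no pair of $\K$ besides $\{x,z\}$ and $\{a,b\}$, then it pays
only two units, and $e$ borrows the third. Otherwise, by symmetry, $e'$ belongs
to a pair that contains $z$ and has base $N(z)-a$. This pair is a low witness for
$(z,a)$. So $az$ is double, and $e$ borrows the unit of the arc $(a,z)$.

\medskip
No unit is lent twice. An arc lends only to the unique free edge at its tail. An
edge $e'$ lends only to the opposite edge of the $4$-cycle formed by its two
pairs. This proves the theorem.
\end{proof}

\section{The Number of Thin Edges in Braces}\label{sec:proofs}

We now combine the two counts.

\subsection{The Proof of Theorem~\ref{thm:main}}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:main}]
Let $G$ be a simple brace with $n=2q\ge6$ vertices, $m$ edges and $f$ free edges.
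By Lemma~\ref{lem:nonthin}, it is enough to prove that $5f\ge n+4$. If $q\le4$,
there are no witnesses, and $f=m\ge3q$. So let $q\ge5$.

Suppose first that $G$ has a $4$-cycle, and let $A_0\cup B_0$ be its vertex set.
By \eqref{eq:root}, there are at least $(m-f-4)+h$ low arcs.
Theorems~\ref{thm:arcs} and~\ref{thm:twins} give
\[
 m-f-4+h\le n-6+|\K|\le n-6+\frac{3f}{2}+h+\frac\sigma2 .
\]
Since $2m=3n+\sigma$, this simplifies to $5f\ge n+4$.

Suppose now that $G$ has no $4$-cycle, and hence no twins. Put $g=m-f$. For each
of the $g$ edges $e$ that are not free, fix a witness $S_e\subseteq A$ and its
dual $R_e\subseteq B$. Let $M$ be a perfect matching. By \eqref{eq:dual}, at most
two of the $q$ edges of $M$ avoid $S_e\cup R_e$. Hence some $ab\in M$, with
$a\in A$, avoids $S_e\cup R_e$ for at most $2g/q$ edges $e$. Take $A_0=N(b)$ and
$B_0=N(a)$; these are proper subsets of $A$ and $B$, as there is no $4$-cycle.
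Let $e$ be incident with neither $a$ nor $b$. If $a\in S_e$ then $R_e$ is low,
and if $b\in R_e$ then $S_e$ is low, again by \eqref{eq:dual}. Thus
Theorem~\ref{thm:arcs} gives
\[
 g\le\frac{2g}{q}+\bigl(d(a)+d(b)-1\bigr)+\bigl(n-d(a)-d(b)-2\bigr)
  =\frac{2g}{q}+2q-3 .
\]
This says that $g\le2q+1+\frac{2}{q-2}$, so $g\le2q+1$. Therefore
$f\ge3q-g\ge q-1$, and $5f\ge2q+4$.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:general}}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:general}]
The underlying simple graph $G_1$ of $G$ is a brace by Theorem~\ref{thm:hall},
and it has the same witnesses as $G$. It has $f\ge\frac{n+4}{5}$ free edges. Let
$k$ edges of $G_1$ have multiplicity at least two in $G$. By
Lemma~\ref{lem:nonthin}(i), their copies provide at least $2k$ thin edges of $G$.
Mark these $k$ edges of $G_1$, together with all edges that share with one of
them an end that is cubic in $G_1$. At most $5k$ edges are marked, and by the
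same lemma every unmarked free edge is thin in $G$. Hence
\[
 |T(G)|\ge2k+\max\{0,f-5k\}\ge2k+\frac25(f-5k)=\frac{2f}{5}
 \ge\frac{2(n+4)}{25}>\frac n{13}.\qedhere
\]
\end{proof}

\section{Thin Edges in Cubic Braces}\label{sec:cubic}

The construction in this section, and the gluing argument for it, are those of
Zhang and Li~\cite[Section~6]{ZL}. They are needed only for the sharpness of
$\frac15$.

Call a simple cubic bipartite graph of order at least six \emph{good} if each of
its nontrivial cuts has at least four edges. To \emph{glue} two disjoint good
graphs $G_1,G_2$ along matchings $M_1\subseteq E(G_1)$ and $M_2\subseteq E(G_2)$
of size two, delete $M_1\cup M_2$ and match the four ends of $M_1$ to the four
ends of $M_2$ so that the result is bipartite. The \emph{prism} $P_\ell$ consists
of two \emph{rims}, the cycles $u_0\cdots u_{\ell-1}u_0$ and
$v_0\cdots v_{\ell-1}v_0$, and the \emph{rungs} $u_iv_i$.

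\begin{lemma}\label{lem:good}
Good graphs are braces. The prisms $P_4$ and $P_6$ are good, and so is every
graph obtained by gluing two good graphs.
\end{lemma}
\begin{proof}
If $X\subseteq A$ and $1\le|X|\le q-2$, then the cut $\partial(X\cup N(X))$ is
nontrivial and has $3(|N(X)|-|X|)$ edges. So good graphs satisfy
\eqref{eq:hall}.

In a prism, a cut with at most three edges neither splits both rims nor consists
of all the rungs. So it has a shore $X$ properly inside one rim. It then has at
least $2+|X|$ edges, whence $|X|=1$.

In a glued graph, every cut of $G_i-M_i$ has at least two edges. As before, a cut
with at most three edges therefore has a shore $X$ properly inside $V(G_1)$, say.
Its size is $|\partial_{G_1}(X)|+2\mu$, where $\mu$ edges of $M_1$ lie within $X$.
So $\partial_{G_1}(X)$ is trivial and $\mu=0$, which forces $|X|=1$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:cubic}]
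A cubic brace of order at least six is simple, since every vertex has three
neighbours. So the lower bound is a case of Theorem~\ref{thm:main}.

Take a tree with $k$ vertices of degree three, $k+2$ leaves and no other
vertices. At each leaf, place a copy of $P_6$, and assign the matching
$\{v_2v_3,v_5v_0\}$ to the incident tree edge. At each other vertex, place a copy
of the cube $P_4$, labelled so that its edges are $sb_i$, $ta_i$ and $a_ib_j$ for
distinct $i,j\in\{1,2,3\}$. Assign the matching $\{a_jb_l,a_lb_j\}$, where
$\{i,j,l\}=\{1,2,3\}$, to the $i$th incident tree edge. For each tree edge in
turn, glue along its two matchings. By Lemma~\ref{lem:good}, the result is a
cubic brace $G$ of order $20k+24$. We exhibit witnesses for all but four edges
per leaf.

The four new edges arising from a tree edge form a cut. Each shore $Z$ has
equally many vertices, at least four, in $A$ and in $B$. The neighbours of
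$Z\cap A$ are the vertices of $Z\cap B$ and two further vertices, each with just
one neighbour in $Z\cap A$. So $Z\cap A$ is a witness for arcs of two of the new
edges, and $Z\cap B$ serves for the other two.

Consider a cube, say with $s\in A$. Let $Z$ be the shore, for its $i$th tree
edge, that does not contain it. Then $N(Z\cap A)=(Z\cap B)\cup\{b_j,b_l\}$, so
$(Z\cap A)+s$ is a witness for $(s,b_i)$. The arcs $(t,a_i)$ are symmetric.

In a copy of $P_6$, the $4$-cycles through the rungs with indices $i$ and $i+1$
survive for $i=0,1,3,4$. Every surviving rim edge has exactly one end on one of
these cycles, so it is not free, by \eqref{eq:twin}. The set
$\{u_1,u_3,u_5,v_4\}$ has neighbourhood $\{u_0,u_2,u_4,v_1,v_3,v_5\}$ and is a
witness for $(u_1,v_1)$. Adding three to all indices gives a witness for
$(u_4,v_4)$.

Only the other four rungs of each copy of $P_6$ can be free. By
Lemma~\ref{lem:nonthin}(ii), $|T(G)|\le4k+8$. Since
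$\frac{4k+8}{20k+24}\to\frac15$ as $k\to\infty$, the infimum is $\frac15$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFJ}
L.~D. Andersen, H. Fleischner and B. Jackson, Removable edges in cyclically
4-edge-connected cubic graphs, \emph{Graphs Combin.} 4 (1988), 1--21.

\bibitem{CLM}
M.~H. de Carvalho, C.~L. Lucchesi and U.~S.~R. Murty, Thin edges in braces,
\emph{Electron. J. Combin.} 22(4) (2015), \#P4.14.

\bibitem{CT}
J. Cheriyan and R. Thurimella, Approximating minimum-size $k$-connected spanning
subgraphs via matching, \emph{SIAM J. Comput.} 30 (2000), 528--560.

\bibitem{De}
K. De, A tight lower bound on cubic vertices and upper bounds on thin and
non-thin edges in planar braces, arXiv:2510.25188 (2025).

\bibitem{FKC}
P.~A. Fabres, N. Kothari and M.~H. de Carvalho, Minimal braces,
\emph{J. Graph Theory} 96 (2021); arXiv:1903.11170.

\bibitem{Lovasz}
L. Lov\'asz, Matching structure and the matching lattice,
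\emph{J. Combin. Theory Ser. B} 43 (1987), 187--222.

\bibitem{LP}
L. Lov\'asz and M.~D. Plummer, \emph{Matching Theory}, North-Holland, Amsterdam,
1986.

\bibitem{Mader}
W. Mader, Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen,
\emph{Arch. Math.} 23 (1972), 219--224.

\bibitem{McCuaig}
W. McCuaig, Brace generation, \emph{J. Graph Theory} 38 (2001), 124--169.

\bibitem{ZL}
T. Zhang and W. Li, Thin edges in braces, arXiv:2611.14988 (2026).

\end{thebibliography}

\end{document}
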